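\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rex}{Running Example, Part}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}

\title{The Big-O Problem for Cost Monadic Logic is Undecidable\\
(but Decidable for Max-Plus Lower Bounds\\ and Min-Plus Upper Bounds)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f$ is big-O of a function $g$ if $f\le cg+c$ for some constant $c$. This relation is known to be decidable between two max-plus automata and between two min-plus automata. These models form the first level of cost monadic logic, in which maxima and minima over sets of positions alternate freely. We determine exactly which levels can be compared with the whole logic. The problem is decidable when $f$ is given by a max-plus automaton and $g$ by an arbitrary formula, and when $g$ is given by a min-plus automaton and $f$ by an arbitrary formula. Both results become undecidability results if the two kinds of automata are exchanged. The first algorithm rests on a new operation on finite semigroups, diffusion, which detects gaps between $f$ and $g$ that may be only logarithmic. We also show that on finite trees the big-O problem is already undecidable for max-plus automata.
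\end{abstract}

\section{Introduction}

Min-plus and max-plus automata map a word to the optimal weight of a run. Questions about the size of these values underlie the solution of the star height problem \cite{Has82,Kir05} and methods for bounding the running time of programs \cite{CDZ14}. Colcombet's cost monadic logic \cite{Col13} is the common setting for such questions. An automaton performs one optimisation, over its runs. A formula may perform any number of them, alternately minimising and maximising over sets of positions.

Two functions $f,g$ of this kind can be compared at three degrees of precision.
\begin{itemize}
\item \emph{Containment}, $f\le g$, is undecidable already for automata \cite{Kro94}. Decidable cases need strong restrictions; see \cite{Oka26} for a recent one.
\item \emph{Domination} asks whether $f$ is bounded on every set of words on which $g$ is bounded. It is decidable for the whole logic, on words \cite{Col13} and on finite trees \cite{CL10}. It cannot tell $g$ from $g^2$.
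\item The \emph{big-O problem}, or affine domination, lies in between: it asks for a constant $c$ with $f\le cg+c$.
\end{itemize}

Colcombet and Daviaud \cite{CD16} solved the big-O problem for two min-plus automata by showing that it coincides with domination. Daviaud, Purser and Tcheng \cite{DPT25} showed that the two relations differ for max-plus automata, and that the big-O problem is nevertheless PSPACE-complete. For automata over $(\mathbb{Q}_{\ge0},+,\times)$ it is undecidable \cite{CKMP22}. The two positive results each concern a single optimisation on each side. They raise the question of how much of the theory of cost functions survives when only constant factors are ignored.

In this paper we extend both results to an arbitrary formula on one side, and we show that the other side cannot then be taken from any further level of the logic. Our main positive result is that one can decide whether a max-plus automaton is big-O of a cost monadic formula. In particular, one can decide whether a formula grows at least linearly in the length of the word. In the other direction, a formula is big-O of a min-plus automaton as soon as it is dominated by it. By contrast, it is undecidable whether a min-plus automaton is big-O of a formula, and whether a formula is big-O of a max-plus automaton. So Colcombet's theorem has no analogue with linear precision. The theorem of \cite{DPT25} also fails to extend to trees.

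The main difficulty for decidability is that alternation creates counterexamples of a new kind. Those of \cite{DPT25} are obtained by pumping the exponents of a fixed expression. With one alternation, $f/g$ can be unbounded and yet bounded on every such family (Running Example, Part~\ref{ex:log}). We introduce an operation, \emph{diffusion}, that describes a long product whose weight is spread over unboundedly many orders of magnitude, and we show that it can be computed through any number of quantifiers.

Several ingredients are borrowed. Quantifiers are handled by iterated power sets, as in the composition method \cite{She75} and in \cite{Col13}. Long words are decomposed with Simon's theorem \cite{Sim90}, in the form of splits \cite{Col07}. Our witnesses have the nested shape of the tractable witnesses of \cite{DPT25}, with diffusion in place of stabilisation and flattening. Encoding a grid through the relative sizes of blocks is an idea from the undecidability of MSO+U \cite{BPT16}.

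\paragraph{Organisation of the paper.}
Section~\ref{sec:logic} presents the logic and a running example, and Section~\ref{sec:results} states the results. Section~\ref{sec:types} introduces types and states the properties of diffusion (Theorem~\ref{thm:diffusion}). Section~\ref{sec:decision} gives the decision procedures. Diffusion is constructed in Sections~\ref{sec:max} and~\ref{sec:min}. The undecidability results are proved in Sections~\ref{sec:undec} and~\ref{sec:trees}, which do not depend on Sections~\ref{sec:types}--\ref{sec:min}.

\section{Cost monadic logic}\label{sec:logic}

We consider functions from $\Sigma^+$ to $\N\cup\{\infty\}$, for a finite alphabet $\Sigma$. They may take sets of positions as further arguments. MSO stands for monadic second-order logic on words.

\begin{defi}
A \emph{basic function} is given by two MSO formulas $\alpha(\bar X)$ and $\beta(x,\bar X)$. Its value on $(w,\bar X)$ is $\infty$ if $\alpha$ holds, and otherwise the number of positions $x$ that satisfy $\beta$. Let $\Max_0=\Min_0$ be the class of basic functions. The class $\Max_{k+1}$ consists of the functions $\max_{\bar X}h$, where $h\in\Min_k$ and $\bar X$ is a tuple of set variables. The class $\Min_{k+1}$ is defined dually. These classes are the \emph{levels}, and a function is \emph{definable} if it belongs to some level.
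\end{defi}

A definable function is the value of a game in which two players, Max and Min, take turns choosing sets. We can impose MSO conditions on the moves: the payoff is $0$ if Max is the first to break one, and $\infty$ if Min is.

In \cite{Col13}, a formula of cost monadic logic is an MSO formula with positive occurrences of atoms $|X|\le N$, and its value is the least $N$ that satisfies it. This gives exactly the definable functions. Indeed, $\exists$ and $\vee$ are evaluated by $\min$, and $\forall$ and $\wedge$ by $\max$, and a binary minimum or maximum can be made a move of the game.

By the equivalence of MSO and automata, functions in $\Min_1$ are computed by min-plus automata, and functions in $\Max_1$ with finite values by max-plus automata. Conversely, take a min-plus or max-plus automaton with weights in $\N$, and read the output $-\infty$ as $0$. Counting the transitions of positive weight gives a function in $\Min_1$ or $\Max_1$ that is equivalent to it for big-O comparisons.

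\begin{rex}
Let $\Sigma=\{a,b\}$, and let $f(w)$ be the number of $a$'s in $w$. Let $\lambda_1,\dots,\lambda_n$ be the lengths of the maximal blocks of $a$'s, and put
\[
g(w)=\max\Big(\max_i\lambda_i,\ \max_{i_1<j_1<i_2<j_2<\cdots}\ \sum_l\min(\lambda_{i_l},\lambda_{j_l})\Big).
\]
Then $g\in\Max_2$. Max selects one block or a sequence of pairs of blocks, and Min keeps one block of each pair.
\end{rex}

\section{Decidability of the big-O problem}\label{sec:results}

We write $f=O(g)$ if there is a positive integer $c$ with $f(w)\le cg(w)+c$ for all $w$.

\begin{thm}\label{thm:main}
Consider the problem of deciding whether $f=O(g)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It is decidable for $f\in\Max_1$ and arbitrary definable $g$.
\item It is decidable for arbitrary definable $f$ and $g\in\Min_1$. In this case it is equivalent to domination.
\item It is undecidable for $f\in\Min_1$ and $g\in\Max_2$, and also for $f\in\Min_3$ and $g\in\Max_1$.
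\end{enumerate}
\end{thm}

Every level other than $\Max_0$ and $\Max_1$ contains $\Min_1$, and dually. This gives a dichotomy.

\begin{cor}
Let $\mathcal C$ be a level. The big-O problem for $f\in\mathcal C$ and definable $g$ is decidable if and only if $\mathcal C$ is $\Max_0$ or $\Max_1$. The problem for definable $f$ and $g\in\mathcal C$ is decidable if and only if $\mathcal C$ is $\Min_0$ or $\Min_1$.
\end{cor}

\begin{thm}\label{thm:trees}
The big-O problem is undecidable for max-plus automata on finite trees, even if $f$ is the number of leaves.
\end{thm}

\begin{rex}\label{ex:log}
The \emph{ruler of order $h$} is the sequence $(\lambda_i)_{1\le i<2^h}$ in which $\lambda_i$ is the largest power of $2$ dividing $i$. Since $\min(\lambda_i,\lambda_j)\le j-i$ for $i<j$, we have
\begin{equation}\label{eq:ruler}
\sum_i\lambda_i=h2^{h-1},\qquad \max_i\lambda_i=2^{h-1},\qquad \sum_l\min(\lambda_{i_l},\lambda_{j_l})\le2^h
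\end{equation}
whenever $i_1<j_1<i_2<j_2<\cdots$. So $f$ is not big-O of $g$.

On the other hand, if a word has $m\ge1$ blocks with lengths in $[2^l,2^{l+1})$, then $g\ge\max(1,\lfloor m/2\rfloor)2^l\ge m2^l/3$. These blocks contribute at most $6g$ to $f$. Hence $f\le6g(1+\log_2g)$ when $g\ge1$, and $f/g$ is bounded on any family of words with boundedly many distinct block lengths. This includes every family obtained by varying the exponents in a fixed expression made of products and powers.
\end{rex}

For $\Gamma\subseteq\Sigma$, let $|w|_\Gamma$ be the number of positions of $w$ with a letter in $\Gamma$.

\begin{prop}\label{prop:simplify}
It suffices to prove Theorem~\ref{thm:main}\textup{(1)} for $f=|\cdot|_\Gamma$, and Theorem~\ref{thm:main}\textup{(2)} for $g=|\cdot|_\Gamma$.
\end{prop}
\begin{proof}
Let $f=\max_{\bar X}h$, with $h$ given by $\alpha,\beta$. Extend the alphabet to encode $\bar X$ and one more set $Y$, and let $\Gamma$ be the set of letters that mark $Y$. Let $g'(w,\bar X,Y)$ be $g(w)$ if $Y$ is the set defined by $\beta$, and $\infty$ otherwise. Then $f=O(g)$ if and only if $|\cdot|_\Gamma=O(g')$ and $f^{-1}(\infty)\subseteq g^{-1}(\infty)$. The last two languages are effectively MSO-definable, so the inclusion is decidable.

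Now let $g=\min_{\bar X}h$. Let $f'(w,\bar X,Y)$ be $f(w)$ if $\alpha$ fails and $Y$ is the set defined by $\beta$, and $0$ otherwise. Then $f$ is big-O of $g$ if and only if $f'$ is big-O of $|\cdot|_\Gamma$, and the same holds for domination.
\end{proof}

\section{Semigroups of types}\label{sec:types}

\subsection{Proof schema}

The type of a word at threshold $\theta$ records, for every way of playing the game, whether the payoff exceeds $\theta$. To compare $g$ with $|\cdot|_\Gamma$, we need the least types that occur at thresholds that are a vanishing fraction of $|w|_\Gamma$. Simon's theorem reduces this to understanding a long product of factors of one type $s$, with arbitrary weights. If no factor carries much of the weight, we shall see that the ruler gives the least possible type. This type is the diffusion $s^\natural$.

We compute it by induction on the quantifiers. After a move, the factors no longer have the same type, and some of them have been grouped into factors of comparable weights. So the induction needs a more general operation. Its input is a set of types, together with a relation that says which of them may occur close together with comparable weights.

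\subsection{Types}

Fix a definable function $g$. After adding an innermost minimum, we can write
\[
g(w)=Q_KX_K\cdots Q_1X_1\ h(w,X_K,\dots,X_1),\qquad Q_k\in\{\min,\max\},
\]
where $h$ is $\infty$ if an MSO formula $\alpha$ holds and $|X_1|$ otherwise. Let $\mu$ be a morphism from $(\Sigma\times\{0,1\}^K)^*$ to a finite monoid $M$ that recognises $\alpha$ by a subset $M_\alpha$.

The monoid $S_k$ of \emph{types of rank $k$} is defined for $0\le k\le K$. We put $S_0=M\times\{0,1\}$, with $(m,b)(m',b')=(mm',b\vee b')$. The monoid $S_k$, for $k\ge1$, consists of the nonempty subsets of $S_{k-1}$, with $st=\{xy\mid x\in s,\ y\in t\}$.

Put $\overline{(m,b)}=(m,0)$ and $\bar s=\{\bar x\mid x\in s\}$. This is a morphism at each rank. A type is \emph{null} if $\bar s=s$. It is \emph{padded} if $\bar s$ is idempotent and $\bar ss\bar s=s$.

At rank $0$, let $(m,b)\le(m',b')$ if $m=m'$ and $b\le b'$. At rank $k\ge1$, let $s\le t$ if $\bar s=\bar t$ and
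\[
\forall x\in s\ \exists y\in t:x\le y\quad(\text{if }Q_k=\max),\qquad
\forall y\in t\ \exists x\in s:x\le y\quad(\text{if }Q_k=\min).
\]
By induction, $\le$ is a preorder compatible with the product, and $\bar s\le s$.

A \emph{weighted word} over $S_k$ is a sequence $W=(s_1,\lambda_1)\cdots(s_n,\lambda_n)$ with real weights $\lambda_i\ge0$. We write
\[
|W|=\sum_i\lambda_i,\qquad \|W\|=\max_i\lambda_i,\qquad \overline W=\bar s_1\cdots\bar s_n,
\]
with $\|W\|=0$ for the empty word. If $k\ge1$, a \emph{choice} in $W$ is a word $(x_1,\lambda_1)\cdots(x_n,\lambda_n)$ with $x_i\in s_i$.

\begin{defi}
Let $\theta\ge0$. If $k=0$ and $s_i=(m_i,b_i)$, then $\tau_\theta(W)=(m_1\cdots m_n,b)$, where $b=1$ if and only if $\sum_i\lambda_ib_i>\theta$. If $k\ge1$, then $\tau_\theta(W)=\{\tau_\theta(W')\mid W'\text{ is a choice in }W\}$. We call $\tau_\theta(W)$ the type of $W$ \emph{at threshold} $\theta$.
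\end{defi}

\begin{lem}\label{lem:calculus}
The following hold at every rank.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\overline W\le\tau_\theta(W)$, with equality if $\theta\ge|W|$. A single letter $(s,\lambda)$ has type $s$ at thresholds $\theta<\lambda$.
\item $\tau_\theta(W)$ is nonincreasing in $\theta$ and nondecreasing in the letters and weights. It is unchanged if $\theta$ and all weights are multiplied by the same positive number.
\item If $p$ is null, replacing $(p,\lambda')(s,\lambda)$ by $(ps,\lambda)$, or $(s,\lambda)(p,\lambda')$ by $(sp,\lambda)$, does not change $\tau_\theta$.
\item $\tau_\theta(VW)\ge\tau_\theta(V)\tau_\theta(W)$ and $\tau_{\theta+\theta'}(VW)\le\tau_\theta(V)\tau_{\theta'}(W)$.
\item Let $W=W_1\cdots W_n$. If $\tau_{\theta_i}(W_i)\ge s_i$ for all $i$, then
\[\tau_\theta(W)\ge\tau_\theta\big((s_1,\theta_1)\cdots(s_n,\theta_n)\big).\]
If $\tau_{\theta_i}(W_i)\le s_i$ for all $i$, then
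\[\tau_{\theta+\theta_1+\dots+\theta_n}(W)\le\tau_\theta\big((s_1,|W_1|)\cdots(s_n,|W_n|)\big).\]
\end{enumerate}
\end{lem}
\begin{proof}
At rank $0$ these are immediate statements about the sum $\sum\lambda_ib_i$. At higher ranks, the two sides of each statement have the same null version. Monotonicity in the letters follows by applying the definition of $\le$ at each position. It lets us assume $s_i=\tau_{\theta_i}(W_i)$ in (T5). A choice $W_1'\cdots W_n'$ then determines the choice of $\tau_{\theta_i}(W_i')\in s_i$ on the right, and every choice on the right arises in this way. The induction hypothesis compares corresponding choices, which gives the inequality for either kind of quantifier. The other statements follow from the same correspondence between choices.
\end{proof}

To \emph{erase} a position is to replace its letter $s$ by $\bar s$. This can only lower the type.

We now connect types with $g$. Define $\tp(a,i_K,\dots,i_1)=(\mu(a,i_K,\dots,i_1),i_1)\in S_0$ and
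\[\tp(a,i_K,\dots,i_{k+1})=\{\tp(a,i_K,\dots,i_{k+1},i)\mid i\in\{0,1\}\}\in S_k.\]
This ends with $\tp(a)\in S_K$, and extends to a morphism on $\Sigma^*$. We identify $a_1\cdots a_n\in\Sigma^*$ with the weighted word $(\tp(a_1),1)\cdots(\tp(a_n),1)$. By (T1), (T2) and (T4), $\tau_\theta(w)=\tp(w)$ for $\theta<1$.

Call $(m,b)$ \emph{winning} if $m\in M_\alpha$ or $b=1$. A type of rank $k\ge1$ is winning if some element is winning (when $Q_k=\max$), or if all elements are (when $Q_k=\min$). The set $\Win$ of winning types of rank $K$ is upward closed, and the definitions give
\begin{equation}\label{eq:win}
g(w)>\theta\iff\tau_\theta(w)\in\Win.
\end{equation}

\subsection{Splits}

A \emph{cut} of a word is the gap between two consecutive positions. If the cuts are given heights, the \emph{height} of a nonempty factor is the largest height of a cut inside it, or $0$ for a single letter.

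\begin{thm}[\cite{Sim90,Col07}]\label{thm:split}
For every finite semigroup there is $H$ such that the cuts of every word over it can be given heights in $\{1,\dots,H\}$ with the following property. If a factor of height $h\ge1$ is divided at all its cuts of height $h$, as $W_0W_1\cdots W_mW_{m+1}$ with $m\ge0$, then $W_1,\dots,W_m$ all evaluate to the same idempotent.
\end{thm}

To obtain this from a factorisation tree, give each cut the height of the lowest common ancestor of its two neighbours. We call such an assignment a \emph{split}. A split of a weighted word is always taken with respect to the null versions of its letters.

\subsection{Patterns}

Let $A$ be a finite nonempty alphabet and $R\subseteq A\times A$. A \emph{conflict} in a word $a_1\cdots a_n$ is a pair $i<j$ with $(a_i,a_j)\notin R$. An \emph{$R$-word} is a word without conflicts. The \emph{defect} of a weighted word over $A$ is
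\[
\pi(W)=\max\Big\{\sum_l\min(\lambda_{i_l},\lambda_{j_l})\ \Big|\ i_1<j_1<i_2<j_2<\cdots,\ \text{each $(i_l,j_l)$ a conflict}\Big\}.
\]
Note that $\pi(VW)\ge\pi(V)+\pi(W)$. A small defect says that what $R$ forbids is rare. Patterns will say that what $R$ allows is frequent.

\emph{Terms} are built from letters by products and the operation $\beta^+$. Their \emph{instances} in $W$, and the weights $\wt$ of these instances, are defined as follows.
\begin{itemize}
\item An instance of $a$ is a position with letter $a$ and positive weight. It has the weight of this position.
\item An instance of a product consists of instances of its factors, each entirely to the left of the next. Its weight is the minimum of their weights.
\item An instance of $\beta^+$ is a nonempty sequence of instances of $\beta$, its \emph{summands}, each entirely to the left of the next. Its weight is the sum of their weights.
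\end{itemize}
The \emph{span} of an instance is the least interval containing its positions. We write $\beta(W)$ for the largest weight of an instance of $\beta$, or $0$ if there is none.

\begin{defi}
An \emph{$R$-pattern} is a term $\beta^+$, where $\beta$ is a nonempty product of letters and $R$-patterns, and the factors of $\beta$ that are letters spell an $R$-word (possibly empty).
\end{defi}

\begin{lem}\label{lem:patterns}
Let $\varphi,\psi$ be patterns.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\varphi(VW)\ge\varphi(V)+\varphi(W)$.
\item Let $I$ be an instance of $\varphi$, and $\nu$ an occurrence of a subterm. The instances of $\nu$ that are part of $I$ have disjoint spans and total weight at least $\wt(I)$.
\item $(\varphi\psi)^+(W)\le2\,(\varphi\psi)(W)$.
\item For every $c$ there is $\eps>0$ with the following property. If the intervals of $W$ are coloured with $c$ colours and $\varphi(W)>0$, then $\varphi$ has an instance of weight at least $\eps\varphi(W)$ that is \emph{homogeneous}: for each occurrence of a subterm, the spans of its instances have the same colour.
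\end{enumerate}
\end{lem}
\begin{proof}
For (P1), concatenate the sequences of summands. (P2) is an induction on the term. For (P3), let the summands have weights $\theta_1,\dots,\theta_n$, and take the least $i$ such that $\theta_1+\dots+\theta_i$ is at least half the total. Merge the instances of $\varphi$ in summands $1,\dots,i$, and those of $\psi$ in summands $i,\dots,n$. For (P4), make an optimal instance homogeneous from the bottom up. At a product, treat the factors separately. At $\beta^+$, first make each summand homogeneous. Each now assigns a colour to every subterm occurrence of $\beta$. Keep the summands with the assignment of largest total weight.
\end{proof}

\begin{rex}
Take $A=\{a\}$ and $R=\emptyset$, and read the block lengths as weights. Then $f=|W|$ and $g=\max(\|W\|,\pi(W))$. The defect is the value of the term $(aa)^+$, which is not a pattern. The term $(a^+\,a\,a^+)^+$ is a pattern. The next lemma shows that, unlike the defect, it has a large value on rulers.
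\end{rex}

\begin{lem}\label{lem:rich}
Let $A=\{a\}$ and $R=\emptyset$. For every pattern $\varphi$ there is $C$ with $|W|\le C(\varphi(W)+\|W\|)$ for all $W$.
\end{lem}
\begin{proof}
Let $\varphi=\beta^+$, where $\beta$ is a product of patterns $\varphi_1,\dots,\varphi_v$ and at most one letter. By induction on the pattern there is $\Lambda\ge1$ such that, for $\lambda>0$, every $U$ with $|U|\ge\Lambda\lambda$ and $\|U\|\le\lambda$ has $v$ disjoint factors on each of which all $\varphi_i$ have value at least $\lambda$. So a letter of weight at least $\lambda/2$ with such a word on each side yields an instance of $\beta$ of weight at least $\lambda/2$.

Put $C_1=4(\Lambda+1)$ and $C_2=2(2C_1+2\Lambda+3)$. We show $|W|\le C_2\varphi(W)+C_1\|W\|$ by induction on the length. Let $\lambda=\|W\|$. We may assume $|W|>2(\Lambda+1)\lambda$. Remove the shortest prefix and the shortest suffix of weight at least $\Lambda\lambda$, and call the rest $V$. If $\|V\|\le\lambda/2$, then
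\[|W|\le2(\Lambda+1)\lambda+C_2\varphi(V)+C_1\lambda/2\le C_2\varphi(W)+C_1\lambda.\]
Otherwise, take a position of $V$ of weight more than $\lambda/2$, with the shortest factor of weight at least $\Lambda\lambda$ on each side. This gives $W=W_1FW_2$ with $|F|\le(2\Lambda+3)\lambda$ and $\varphi(F)\ge\lambda/2$. By (P1),
\[|W|\le C_2(\varphi(W_1)+\varphi(W_2))+(2C_1+2\Lambda+3)\lambda\le C_2\varphi(W).\qedhere\]
\end{proof}

\subsection{Diffusion operation}

\begin{defi}
A \emph{system} of rank $k$ is a triple $\sA=(A,R,\sigma)$, with $A,R$ as above and $\sigma:A\to S_k$, such that the types $\sigma(a)$ are padded and have the same null version $e$. We call $e$ the \emph{base} of $\sA$.
\end{defi}

The types and choices of a weighted word over $A$ are those of its image under $\sigma$.

\begin{thm}\label{thm:diffusion}
From a system $\sA$ of rank $k$ one can compute a type $\sA^\natural\in S_k$, whose null version is the base of $\sA$, with the following properties.
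\begin{description}
\item[\textup{(Up)}] For every $\delta>0$ there is $C>0$ such that every nonempty weighted word $W$ over $A$ satisfies $\tau_\theta(W)\le\sA^\natural$ for $\theta=\delta|W|+C(\pi(W)+\|W\|)$.
\item[\textup{(Low)}] There are an $R$-pattern $\varphi$ and $\eps>0$ such that $\tau_{\eps\varphi(W)}(W)\ge\sA^\natural$ whenever $\varphi(W)>0$.
\end{description}
\end{thm}

The proof is by induction on $k$. At rank $0$, write $\sigma(a)=(m,b_a)$ and put $\sA^\natural=(m,\max_ab_a)$. Then (Up) is clear. For (Low), take $\eps=1/2$ and $\varphi=(\prod_aa^+)^+$: by (P2), the occurrences of each letter have total weight at least $\varphi(W)$. The inductive step occupies Sections~\ref{sec:max} and~\ref{sec:min}.

For a padded type $s$, we write $s^\natural$ for the diffusion of the system with a single letter, of type $s$, and $R=\emptyset$.

\section{Decision procedure}\label{sec:decision}

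\subsection{Chains}

In this subsection we work at a rank $k$ and use Theorem~\ref{thm:diffusion} at that rank only. The result is therefore available in the inductive step.

Let $N\subseteq S_k$ be a semigroup of null types, and let $T\subseteq S_k$ satisfy $\bar t\in N$ for all $t\in T$. The set $\Ch(T,N)$ of \emph{chains} is the least set that contains $T$, is closed under multiplication by $N$ on either side, and contains $s^\natural$ whenever it contains a padded $s$. A \emph{$(T,N)$-word} is a weighted word whose positions of positive weight have letters in $T$, and whose other positions have letters in $N$.

\begin{prop}\label{prop:chains}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is $\eps>0$ such that every $(T,N)$-word $W$ with $|W|>0$ satisfies $\tau_{\eps|W|}(W)\ge z$ for some $z\in\Ch(T,N)$.
\item For every $z\in\Ch(T,N)$ there is $t\in T$ such that, for every $\delta>0$, some $(\{t\},N)$-word $V$ with rational weights satisfies $|V|=1$ and $\tau_\delta(V)\le z$.
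\end{enumerate}
\end{prop}
\begin{proof}
(1) First let $V$ be a word with $|V|>0$ whose letters all equal one padded type $s$. Let $\varphi$ be the pattern that (Low) gives for $s^\natural$. By Lemma~\ref{lem:rich}, either $\|V\|$ or $\varphi(V)$ is at least $|V|/2C$. In the first case, erase all positions but the heaviest; in the second, use (Low). Since there are finitely many types, we obtain $\eps_0>0$, independent of $s$ and $V$, with
\begin{equation}\label{eq:single}
\tau_{\eps_0|V|}(V)\ge s\quad\text{or}\quad\tau_{\eps_0|V|}(V)\ge s^\natural.
\end{equation}

Now take a split. We prove the claim for factors $W$ of height at most $h$, by induction on $h\le H$. For $h=0$ take $\eps=1/2$. Suppose $\eps$ works below height $h$, and write $W=W_0\cdots W_{m+1}$ as in Theorem~\ref{thm:split}, with idempotent $d$. If some $W_i$ has weight at least $|W|/8$, erase the others and use (T4).

Otherwise $W_2,\dots,W_{m-1}$ carry at least half the weight. Each of them of positive weight comes with a chain $z_i$. Select those with a given parity of $i$ and a given value $z_i=z$, so that their total weight is at least $|W|/(4|S_k|)$, and erase everything else. Every selected factor has an erased factor of type $d=dd$ on each side. By (T5), (T3) and (T4), $\tau_\theta(W)\ge\overline{W_0}\,\tau_\theta(V)\,\overline{W_{m+1}}$ for every $\theta$, where $V$ has a letter $(dzd,\eps|W_i|)$ for each selected $i$. As $\bar z=d$, the chain $dzd$ is padded, and \eqref{eq:single} applies.

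(2) We use induction on the construction of $z$. For $z\in T$ take $V=(z,1)$. For a product with $p\in N$, add a letter $(p,0)$. Let $z=s^\natural$. By \eqref{eq:ruler} and (Up), a ruler of large order, scaled to total weight $1$, gives $\tau_{\delta/2}((s,\lambda_1)\cdots(s,\lambda_n))\le s^\natural$. Take a word $V$ for $s$ and $\delta/2$, and concatenate copies of $V$ scaled by $\lambda_1,\dots,\lambda_n$. The result has the required property by (T2) and (T5).
\end{proof}

\subsection{Witnesses}

We return to rank $K$. Put
\[
N=\{\overline{\tp(u)}\mid u\in\Sigma^+\},\qquad T=\{\tp(u)\mid |u|_\Gamma\ge1\text{ and $\tp(u)$ is idempotent}\}.
\]
A \emph{witness} is an element of $\Ch(T,N)$ that is not winning. All these sets are finite and computable. So the next theorem, with Proposition~\ref{prop:simplify}, proves Theorem~\ref{thm:main}(1).

\begin{thm}
We have $|\cdot|_\Gamma=O(g)$ if and only if there is no witness.
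\end{thm}
\begin{proof}
Suppose there is no witness. By Ramsey's theorem there is $p$ such that every word with $p$ letters in $\Gamma$ has a factor whose image under $\tp$ is in $T$. A word $w$ therefore has $m=\lfloor|w|_\Gamma/p\rfloor$ disjoint such factors. Suppose $m\ge1$. Apply (T5) with threshold $1/2$ on these factors, and with threshold $0$ and null types on the rest. This bounds the types of $w$ from below by those of a $(T,N)$-word of weight $m/2$. By Proposition~\ref{prop:chains}(1), $\tau_{\eps m/2}(w)$ is above a chain, and so is winning. By \eqref{eq:win}, $g(w)>\eps m/2$. Hence $|\cdot|_\Gamma=O(g)$.

Suppose $z$ is a witness. Take $t=\tp(u)$ from Proposition~\ref{prop:chains}(2), with $|u|_\Gamma\ge1$, and take $V$ for some $\delta>0$. Let $n$ be any positive common multiple of the denominators of the weights. Form $w_n$ by replacing each $(t,\lambda)$ with $\lambda>0$ by $u^{n\lambda}$, and each $(p,0)$ by a fixed word $v$ with $\overline{\tp(v)}=p$. Let $l$ be the total length of these fixed words. We have $\tau_0(u^{n\lambda})=t$ and $\tau_{|v|}(v)=p$. So (T5) gives $\tau_{l+\delta n|u|}(w_n)\le\tau_\delta(V)\le z$. Hence $g(w_n)\le l+\delta n|u|$, while $|w_n|_\Gamma\ge n$. Letting $n$ grow, any big-O constant is at least $1/(\delta|u|)$. As $\delta$ is arbitrary, there is none.
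\end{proof}

\subsection{Min-plus upper bounds}

This case does not need diffusion.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Domination is decidable \cite[Theorem~2.1]{Col13} and is implied by big-O. By Proposition~\ref{prop:simplify}, it remains to show $f=O(|\cdot|_\Gamma)$ when $f$ is bounded, for each $m$, by some finite $B_m$ on the words with $|w|_\Gamma=m$. We use the types of $f$.

Call a type \emph{persistent} if, for arbitrarily large $\theta$, it equals $\tau_\theta(u)$ for some $u\in(\Sigma\setminus\Gamma)^+$. There are finitely many types, so for some $\theta_0$ the type $\tau_{\theta_0}(u)$ is persistent for every such $u$. Write $w=u_0a_1u_1\cdots a_mu_m$, displaying the letters in $\Gamma$. Put $t_i=\tau_{\theta_0}(u_i)$ and $t=t_0\overline{\tp(a_1)}t_1\cdots\overline{\tp(a_m)}t_m$.

Replace each nonempty $u_i$ by a word in $(\Sigma\setminus\Gamma)^+$ that has type $t_i$ at some threshold at least $B_m$. The resulting word $w'$ has $\tau_{B_m}(w')\ge t$ and $f(w')\le B_m$, so $t$ is not winning. By (T4), $\tau_{(m+1)\theta_0+m}(w)\le t$. Hence $f(w)\le(m+1)\theta_0+m$.
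\end{proof}

\section{Diffusion through a maximum}\label{sec:max}

In this section and the next, Theorem~\ref{thm:diffusion} holds at rank $k$, and $\sA=(A,R,\sigma)$ is a system of rank $k+1$ with base $e$. Thus $e\subseteq S_k$ is a semigroup of null types with $ee=e$. We use two facts throughout. Each set $\sigma(a)=e\sigma(a)e$ is closed under multiplication by $e$. And for every nonempty $W$ over $A$, the null versions of its choices are exactly the elements of $e$.

Here we suppose $Q_{k+1}=\max$.

\subsection{Construction}

Let $Z\subseteq S_k$ be a semigroup with $e\subseteq Z$ and $\bar Z=e$, and let $d\in e$ be idempotent. We define a system $\sA[Z,d]$ of rank $k$ and base $d$. Its letters are the pairs $(s,Y)$ such that $s$ is padded, $\bar s=d$, and
\begin{equation}\label{eq:compound}
s=z_0y_1z_1\cdots y_pz_p,\qquad Y=\{a_1,\dots,a_p\}
\end{equation}
for some $R$-word $a_1\cdots a_p$ with $p\ge0$, some $y_i\in\sigma(a_i)$ and some $z_i\in Z$. One such letter is $(d,\emptyset)$. The type of $(s,Y)$ is $s$, and $(s,Y)$ is related to $(s',Y')$ if $Y\times Y'\subseteq R$. The pairs of the form \eqref{eq:compound} can be computed by saturation, since a letter $a$ may be appended exactly when $Y\times\{a\}\subseteq R$.

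Let $Z_0=e$, and let $Z_{n+1}$ be the semigroup generated by $Z_n$ and all the types $\sA[Z_n,d]^\natural$. This sequence stabilises at a set $Z$ with $\bar Z=e$. We define $\sA^\natural=Z$.

\subsection{Proof of (Low)}

We show that for each $z\in Z$ there are an $R$-pattern $\varphi_z$ and $\eps>0$ such that every $W$ with $\varphi_z(W)>0$ has a choice $W'$ with $\tau_{\eps\varphi_z(W)}(W')\ge z$. By (P2), the pattern $(\prod_z\varphi_z)^+$ then proves (Low).

We follow the construction of $Z$. For $z\in e$, take any pattern and a choice with null version $z$. For a product $zz'$, take $(\varphi_z\varphi_{z'})^+$ and use (P3) and (T4).

Let $z=\sA[Z_n,d]^\natural$, and let $\varphi',\eps'$ be given by (Low) for this system. For each of its letters $b=(s,Y)$, fix a decomposition \eqref{eq:compound} and put $\beta_b=\varphi_{z_0}a_1\varphi_{z_1}\cdots a_p\varphi_{z_p}$. By (T1) and (T4), there is $\eps_1>0$ such that every $F$ with $\beta_b(F)>0$ has a choice of type at least $s$ at threshold $\eps_1\beta_b(F)$.

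Obtain $\varphi_z$ by substituting $\beta_b$ for each letter $b$ of $\varphi'$. It is an $R$-pattern, by the definition of the relation of $\sA[Z_n,d]$. Take an optimal instance of $\varphi_z$ in $W$, and enlarge the spans of the instances of the substituted terms to a factorisation $W=F_1\cdots F_m$. We obtain letters $b_i$ with $\beta_{b_i}(F_i)>0$ such that
\[V=(b_1,\beta_{b_1}(F_1))\cdots(b_m,\beta_{b_m}(F_m))\]
satisfies $\varphi'(V)\ge\varphi_z(W)$. Make the above choice in each $F_i$. By (T5) and (T2), the resulting choice has type at least $z$ at threshold $\eps'\eps_1\varphi_z(W)$.

\subsection{Proof of (Up)}

\begin{lem}\label{lem:harmonic}
For every $\eta>0$ there is $P$ with the following property. From any weighted word $G$ one can remove fewer than $P$ positions, each of weight at least $\eta|G|/P$, so that the remaining factors $F_0,\dots,F_p$ satisfy $\sum_j\|F_j\|\le\eta|G|$.
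\end{lem}
\begin{proof}
Take $P$ with $\eta(1+\frac12+\dots+\frac1P)\ge1$. List the weights as $\lambda_1\ge\lambda_2\ge\cdots$, followed by zeros. Some $q\le P$ satisfies $q\lambda_q\le\eta|G|$, as otherwise the weights would add up to more than $|G|$. Take the least such $q$ and remove the $q-1$ heaviest positions.
\end{proof}

Consider pairs $(W,W')$ of a nonempty weighted word over $A$ and a choice in it. Call a class of pairs \emph{controlled} if for every $\delta>0$ there is $C$ such that, for each pair in the class, the type of $W'$ at threshold $\delta|W|+C(\pi(W)+\|W\|)$ is below some element of $Z$. Property (Up) says that the class of all pairs is controlled. Below, types are those of the choice, and defects are those of the underlying word over $A$.

Fix a split of every choice, and let $\mathcal C_h$ be the class of all their factors of height at most $h$. We show that $\mathcal C_h$ is controlled, by induction on $h\le H$. For $h=0$ take $C=1$; the type is then in $e$ by (T1).

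Let $h\ge1$, $0<\delta<1$ and $q=\lceil1/\delta\rceil$. Let $\mathcal D$ be the class of nonempty concatenations of at most $q+1$ members of $\mathcal C_{h-1}$. It is closed under nonempty factors, and it is controlled by (T4). Let $C_0>0$ be its constant for $\delta$.

\paragraph{Step 1: separators.}
Write a factor of height $h$ as $W=W_0\cdots W_{m+1}$, with idempotent $d$. Among $W_1,\dots,W_m$, those with indices in some residue class modulo $q$ have total weight at most $\delta|W|$. If there are no such indices, then $W$ is in $\mathcal D$ and we are done. Otherwise call these factors $D_0,\dots,D_l$, so that
\[W=G_0D_0G_1D_1\cdots G_lD_lG_{l+1}.\]
Each $G_i$ is in $\mathcal D$, and $G_1,\dots,G_l$ have null version $d$. Each $D_i$ has type $d$ at threshold $|D_i|$.

\paragraph{Step 2: one letter for each $G_i$.}
Let $1\le i\le l$. Apply Lemma~\ref{lem:harmonic} to $G_i$ with $\eta=\delta/C_0$. Let the removed positions have letters $a_1,\dots,a_p$. Put
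\[C_1=C_0+P/\eta,\qquad\theta_i=2\delta|G_i|+C_1\pi(G_i).\]
Suppose $a_1\cdots a_p$ is an $R$-word. Each nonempty remaining factor $F_j$ has type below an element of $Z$ at threshold $\delta|F_j|+C_0(\pi(F_j)+\|F_j\|)$, and these thresholds add up to at most $\theta_i$. The removed positions carry types in the sets $e\sigma(a_j)e$. By (T4), $\tau_{\theta_i}(G_i)\le s_i$ for a pair $(s_i,Y_i)$ of the form \eqref{eq:compound}, with $Y_i=\{a_1,\dots,a_p\}$.

If $a_1\cdots a_p$ has a conflict, then $\pi(G_i)\ge\eta|G_i|/P$, so $\theta_i\ge|G_i|$. The same inequality then holds with $(s_i,Y_i)=(d,\emptyset)$.

Let $V$ be the word over $\sA[Z,d]$ whose $i$-th letter is $(ds_id,Y_i)$, with weight $|G_i|$. A conflict $(i,j)$ in $V$ gives a conflict between removed positions of $G_i$ and $G_j$. Hence $\pi(V)\le C_1\pi(W)$.

\paragraph{Step 3: diffusion at rank $k$.}
Let $C_2$ be a constant for (Up) with $\delta$, valid for all the systems $\sA[Z,d]$. Apply Lemma~\ref{lem:harmonic} to $V$ with $\eta'=\delta/C_2$. It removes fewer than $P'$ positions and leaves factors $V_j$ with $\sum_jC_2\|V_j\|\le\delta|W|$. Suppose $V_j$ occupies positions $u,\dots,v$. By (T5), (T3) and (Up), the factor $D_{u-1}G_uD_u\cdots G_vD_v$ has type at most $\sA[Z,d]^\natural\in Z$ at threshold
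\[
\sum_{i=u-1}^v|D_i|+\sum_{i=u}^v\theta_i+\delta|V_j|+C_2(\pi(V_j)+\|V_j\|).
\]
These factors of $W$ are disjoint. What is left consists of some $D_i$ and at most $P'+1$ factors $G_i$. Each of the latter has type below an element of $Z$ at threshold $\delta|G_i|+C_0(\pi(G_i)+\|W\|)$. Adding the thresholds by (T4), the type of $W$ is below an element of $Z$ at threshold
\[5\delta|W|+(C_1+C_1C_2)\pi(W)+(P'+1)C_0\|W\|.\]
As $\delta$ is arbitrary, $\mathcal C_h$ is controlled.

\section{Diffusion through a minimum}\label{sec:min}

We now suppose $Q_{k+1}=\min$. Min may treat two occurrences of a letter differently, according to which letters of comparable weight lie near them. We first refine the alphabet to record this information.

\subsection{Construction}

A \emph{slot} is a language that either consists of the empty word and one letter, or is $Y^*$ for a nonempty $Y\subseteq A$; in the second case it is \emph{starred}. A language closed under scattered subwords is a finite union of products of slots \cite{ACBJ04}. So the set of $R$-words is a union $L_1\cup\dots\cup L_v$ of nonempty products of slots. Such a union can be found by enumeration, since the set of $R$-words is regular.

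Let $B$ be the set of triples $(i,l,a)$ such that $a$ is a letter of the $l$-th slot of $L_i$. The \emph{projection} of $(i,l,a)$ is $a$, and every letter of $A$ is a projection. Let $R_B$ relate $(i,l,a)$ to $(i',l',a')$ if $i=i'$ and either $l<l'$, or $l=l'$ and this slot is starred. The projection of an $R_B$-word is an $R$-word.

A \emph{selection} is a system $(B,R_B,\sigma')$ of rank $k$ with $\sigma'(i,l,a)\in\sigma(a)$ for all letters. Let $T$ be the set of diffusions of selections. We define
\[\sA^\natural=\Ch(T,e).\]
Its null version is contained in $e$. Conversely, every element of $e=ee$ is a product of arbitrarily many elements of $e$. Two prefixes of a long product are equal, so the element can be written $pdq$ with $p,d,q\in e$ and $d$ idempotent. Each $\sigma(a)$ contains some $y$ with $\bar y=d$, and hence the padded type $dyd$. So there is a selection with base $d$, and a chain with null version $pdq$.

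\subsection{Proof of (Up)}

\begin{lem}\label{lem:lift}
For every $\delta>0$ there is $C$ such that every weighted word $W$ over $A$ is the projection of a weighted word $\widetilde W$ over $B$ with $\pi(\widetilde W)\le\delta|W|+C\pi(W)$.
\end{lem}
\begin{proof}
We may ignore positions of weight $0$. For a set $U$ of positions and $x\in U$, define a vector $\ell(U,x)$ with $v$ coordinates. If the word spelt by $U$ is not in $L_i$, its $i$-th coordinate is $\infty$. Otherwise it is the least $l$ such that the prefix of this word up to and including $x$ lies in the product of the first $l$ slots of $L_i$.

In the second case, minimality shows that the letter $a_x$ of $x$ belongs to slot $l$. The value of $l$ is nondecreasing along $U$, and it can repeat only in a starred slot. So the labels $(i,\ell(U,x)_i,a_x)$, for $x\in U$, spell an $R_B$-word. Also, $\ell(U,x)$ is nondecreasing in $U$, since products of slots are closed under subwords. As $U$ grows it changes at most $q$ times, where $q$ is the total number of slots.

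Let $[x,y]$ be the weight of the interval between $x$ and $y$, ends included, and let $D(x,y)=[x,y]/\min(\lambda_x,\lambda_y)\ge1$. We have $[x,y]\le D(x,y)\lambda_x$ and $[y,z]\le D(y,z)\lambda_y\le D(y,z)D(x,y)\lambda_x$. By symmetry,
\begin{equation}\label{eq:triangle}
D(x,z)\le2D(x,y)D(y,z).
\end{equation}
Fix integers $\Lambda\ge2/\delta$ and $J\ge4q/\delta$, and put $U_j(x)=\{y\mid D(x,y)\le(2\Lambda)^j\}$. Call $x$ \emph{unstable} for $j$ if $\ell(U_{j-1}(x),x)\ne\ell(U_{j+1}(x),x)$. Each position is unstable for at most $2q$ values of $j$. So we can fix $j\in\{1,\dots,J\}$ for which the unstable positions have total weight at most $\delta|W|/2$.

Call $x$ \emph{bad} if $U_j(x)$ contains a conflict $(y,z)$. Put $\Theta=(2\Lambda)^J$. Then $\lambda_y,\lambda_z\ge\lambda_x/\Theta$, and the least interval containing $x,y,z$ has weight at most $2\Theta\lambda_x\le2\Theta^2\min(\lambda_y,\lambda_z)$. A minimal family of such intervals covering the bad positions is the union of two families of disjoint intervals. So the bad positions have total weight at most $4\Theta^2\pi(W)$.

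If $x$ is not bad, label it $(i,l,a_x)$, where $i$ is the index of the first finite coordinate of $\ell(U_j(x),x)$ and $l$ is its value. Label bad positions by any letter with the right projection.

Suppose $x<y$ are neither bad nor unstable, and $D(x,y)\le\Lambda$. By \eqref{eq:triangle}, $U_{j-1}(y)\subseteq U_j(x)\subseteq U_{j+1}(y)$, so $\ell(U_j(y),y)=\ell(U_j(x),y)$. Both labels are thus read from the one set $U_j(x)$, and they are not in conflict. So every conflict $(x,y)$ of $\widetilde W$ involves a bad or unstable position, or has $\min(\lambda_x,\lambda_y)\le[x,y]/\Lambda$. Summing over pairs with disjoint intervals gives $\pi(\widetilde W)\le\delta|W|+4\Theta^2\pi(W)$.
\end{proof}

To prove (Up), fix $z\in\Ch(T,e)$ and $\delta>0$. We need a choice in $W$ of type at most $z$. Take $t$ and $V$ from Proposition~\ref{prop:chains}(2), where $t$ is the diffusion of a selection $(B,R_B,\sigma')$. Let $\rho_1,\dots,\rho_n$ be the positive weights of $V$, and $\rho$ the least of them. If $\|W\|\ge\rho|W|/2$, then any choice with null version $\bar z$ will do by (T1), provided $C\ge2/\rho$.

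Otherwise, for each $i<n$, cut $W$ as soon as the weight of the prefix reaches $(\rho_1+\dots+\rho_i)|W|$. This gives $W=W_1\cdots W_n$ with $0<|W_i|\le2\rho_i|W|$. Let $C_1$ be the constant of (Up) for the selection and $\delta$. Lift each $W_i$ to $B$ by Lemma~\ref{lem:lift} with $\delta/C_1$, and make the choice prescribed by $\sigma'$. It has type at most $t$ at threshold $2\delta|W_i|+C_2(\pi(W_i)+\|W\|)$, for a constant $C_2$.

Concatenate these choices, and insert the letters of $V$ of weight $0$ at their places. By (T5) and (T2), the result has type at most $\tau_\delta(V)\le z$ at threshold $4\delta|W|+C_2(\pi(W)+n\|W\|)$. Finally, absorb the inserted letters into their neighbours by (T3). They belong to $e$, so we obtain a choice in $W$.

\subsection{Proof of (Low)}

We need a pattern such that, whatever Min chooses, part of the choice behaves like one selection.

\paragraph{Step 1: universal patterns.}
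Let $u_{i,n}$ be the word over $B$ that runs through the slots of $L_i$ in order. An unstarred slot contributes its letter. A starred slot contributes $n$ \emph{rounds}, each a list of all its letters in a fixed order. This is an $R_B$-word, and every $R_B$-word of length at most $n$ is a subword of some $u_{i,n}$.

Let $P_{0,n}$ be the empty product, and let
\[P_{j+1,n}=(\beta_1^+\cdots\beta_v^+)^+,\]
where $\beta_i$ is $u_{i,n}$ with $n$ copies of $P_{j,n}$ inserted at both ends and between any two consecutive letters. For $j\ge1$, $P_{j,n}$ is an $R_B$-pattern.

If an $R_B$-pattern $\beta^+$ has at most $j$ nested operations $+$, and all its products have at most $n$ factors, then its value is at least that of $P_{j,n}$. Indeed, by induction, $\beta$ is obtained from some $\beta_i$ by deleting factors and replacing copies of $P_{j-1,n}$ by patterns of at least the same value. And $\beta_i^+$ has at least the value of $P_{j,n}$, by (P1) and (P2).

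There are finitely many selections. So (Low) at rank $k$ gives $n\ge2$ and $\eps_1>0$ such that, for every selection with diffusion $t$ and every word $V$ over it,
\begin{equation}\label{eq:universal}
P_{n,n}(V)\ge\theta>0\quad\Longrightarrow\quad\tau_{\eps_1\theta}(V)\ge t.
\end{equation}
Let $H$ be given by Theorem~\ref{thm:split} for $e$. Put
\[c=|S_k|^H,\qquad n'=nc^{|A|},\qquad r=(n+1)(H+1)c^{|B|}.\]
Let $\varphi$ be the projection of $P_{r,n'}$ to $A$. It is an $R$-pattern, and each occurrence of a letter in it comes from a letter of $B$.

\paragraph{Step 2: colours.}
Let $\varphi(W)>0$, let $W'$ be a choice in $W$, and fix a split of $W'$. For a position $x$ and $1\le h\le H$, take the maximal factor of height less than $h$ that contains $x$. Erase its other positions, and let $s$ be the product of its letters. The \emph{$h$-label} of $x$ is $\bar ss\bar s$. It belongs to $\sigma(a_x)$, where $a_x$ is the letter of $x$ in $W$. The \emph{colour} of $x$ is the tuple of its labels, so there are at most $c$ colours.

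By (P4), $\varphi$ has an instance of weight at least $\eps_2\varphi(W)$ that is homogeneous for the heights of intervals and the colours of single positions. Here $\eps_2>0$ does not depend on $W$ or $W'$. From now on, all instances are parts of this one. In particular, each occurrence of a letter in $\varphi$ has a colour.

The occurrences of the terms $P_{j,n'}$, $1\le j\le r$, form a tree. Let $\nu$ be a node, and let $h$ be the common height of the spans of its instances. In each starred slot of each word $u_{i,n'}$ at $\nu$, some $n$ rounds are coloured identically. So we can \emph{mark} at $\nu$ a copy of each $u_{i,n}$ in which every $b\in B$ has a single colour $\gamma(b)$. Give $\nu$ the colour $(h,\gamma)$.

\paragraph{Step 3: a monochromatic subtree.}
Fix a node colour. Call a node \emph{$1$-good} if it has this colour. Call it \emph{$(q+1)$-good} if it has this colour, is not a leaf, and the subtree of each child contains a $q$-good node. The \emph{score} of $\nu$ for this colour is the largest $q$ such that its subtree contains a $q$-good node, or $0$ if there is none.

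The scores of an occurrence $\nu$ of $P_{j,n'}$ add up, over all colours, to at least $j$. This is clear for $j=1$. For $j>1$, take a child with the least score for the colour of $\nu$. The score of $\nu$ is strictly larger for that colour, and no smaller for the others. By the choice of $r$, there is an $(n+1)$-good node $\nu$ for some colour $(h,\gamma)$. Its spans have more than one position, so $h\ge1$.

We \emph{retain} some positions in each instance of a $q$-good node. For $q=1$ we retain none. For $q\ge2$, fix one $(q-1)$-good node in the subtree of each child. Retain the positions retained in the instances of these nodes, and the instances of the marked letters of the node itself. For an instance $I$, let $V_I$ be the weighted word over $B$ formed by its retained positions. For $q\ge2$ we claim:
\begin{enumerate}[label=(\alph*)]
\item $P_{q-1,n}(V_I)\ge\wt(I)$;
\item the span of $I$ has at least two cuts of height $h$ before the first retained position, between any two of them, and after the last.
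\end{enumerate}
Every instance of a marked letter has at least $n\ge2$ instances of children immediately on each side. For $q=2$, the marked letters give (a). The children then have no retained positions, and each of their instances contains a cut of height $h$, which gives (b).

For $q>2$, by induction, (P2) and (P1), the retained positions in an instance of a child contain an instance of $P_{q-2,n}$ of at least the same weight. Together with the marked letters this gives (a). Each instance of a child contains an instance of a $(q-1)$-good node, so (b) also follows by induction.

\paragraph{Step 4: conclusion.}
Let $I$ be an instance of $\nu$. Let $F_I$ be the factor of $W'$ between the first and last cuts of height $h$ in its span. These cuts divide $F_I$ into pieces with the same idempotent null version $d$. By (b), each retained position is alone in its piece, and both neighbouring pieces lie in $F_I$ and have no retained position.

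Erase the positions of $F_I$ that are not retained. By (T3), the result has the same types as $V_I$, where each position carries its $h$-label. For a position with letter $b\in B$, this label is the $h$-th component $\sigma'(b)$ of $\gamma(b)$. Every letter of $B$ occurs in $V_I$, so $(B,R_B,\sigma')$ is a selection with base $d$. Let $t\in T$ be its diffusion. By (a) and \eqref{eq:universal}, $\tau_{\eps_1\wt(I)}(F_I)\ge t$.

By (P2), the factors $F_I$ are disjoint and $\sum_I\wt(I)\ge\eps_2\varphi(W)$. Erase the rest of $W'$. By (T5), the types of $W'$ are bounded from below by those of a $(T,e)$-word of weight at least $\eps_1\eps_2\varphi(W)$. By Proposition~\ref{prop:chains}(1), with constant $\eps_3$, the type of $W'$ at threshold $\eps_1\eps_2\eps_3\varphi(W)$ is above an element of $\Ch(T,e)$.

This holds for every choice $W'$, which is (Low). The proof of Theorem~\ref{thm:diffusion}, and so of Theorem~\ref{thm:main}(1), is complete.

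\section{Undecidability over words}\label{sec:undec}

We prove Theorem~\ref{thm:main}(3). The sizes of blocks in a word define a second linear order on them, which suffices to verify a tiling. To compare sizes we multiply them, by playing on many copies at once.

\subsection{Schedules}

The following problem is undecidable \cite{GR97}. Given a finite set of tiles, horizontal and vertical compatibility relations, and the tiles allowed on each of the four borders, can some finite rectangle be tiled?

Consider words of tiles divided into nonempty rows, the first tile of each row being marked. A set $Y$ of positions is \emph{legal} if it meets each row in a prefix, and the lengths $p,p'$ of the prefixes in any row and the next satisfy the following conditions:
\begin{itemize}
\item $p-p'$ is $0$ or $1$ modulo $3$;
\item if $p\equiv p'\pmod 3$ and $p,p'>0$, the last tiles of the two prefixes are vertically compatible.
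\end{itemize}
A \emph{candidate} is such a word that satisfies the horizontal and border constraints, whose rows have the same length modulo $3$, and in which the set of all positions is legal. Both notions are MSO-definable. An illegal set of a candidate is neither empty nor full. A \emph{schedule} is a linear order on the positions all of whose initial segments are legal.

\begin{lem}\label{lem:schedule}
There is a tiling if and only if some candidate has a schedule.
\end{lem}
\begin{proof}
A tiling is scheduled column by column, each column from top to bottom. Conversely, along a schedule $p-p'$ starts at $0$, changes by at most $1$ at each step, and is never $2$ modulo $3$. So it stays in $\{0,1\}$, and all rows have the same length. When the lower row receives its $c$-th position, $p-p'$ drops to $0$, and the vertical constraint in column $c$ is checked.
\end{proof}

\subsection{Multiplication}

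A \emph{grouping} of depth $p$ is an ordered tree whose leaves all have depth $p$ and are labelled, in strictly increasing order, by elements of $\{1,\dots,\kappa\}$. For $1\le t\le p$, a \emph{$t$-transversal} is obtained by taking a node of depth $t-1$ and one leaf in the subtree of each of its children. For functions $x_1,\dots,x_p:\{1,\dots,\kappa\}\to\N$, put
\[
\Pi(x_1,\dots,x_p)=\max_{\text{groupings}}\ \min_t\ \min_{t\text{-transversals }U}\ \sum_{j\in U}x_t(j).
\]

\begin{lem}\label{lem:product}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Pi(x_1,\dots,x_p)^p\le\sum_jx_1(j)\cdots x_p(j)$.
\item Let $m_1,\dots,m_p$ be positive integers. If at least $m_1\cdots m_p$ indices $j$ satisfy $x_t(j)\ge\theta_t$ for all $t$, then $\Pi(x_1,\dots,x_p)\ge\min_tm_t\theta_t$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take an optimal grouping, of value $\Pi$. We show by downward induction on $t$ that the sum of $x_t\cdots x_p$ over the leaves below a node of depth $t-1$ is at least $\Pi^{p-t+1}$. Each child contributes at least $\Pi^{p-t}$ times the least value of $x_t$ in its subtree, and these least values add up to at least $\Pi$. For (2), use a grouping of these indices in which each node of depth $t-1$ has $m_t$ children.
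\end{proof}

\subsection{Construction of the functions}

A \emph{block} is a tile, marked or not, followed by a word in $(a^+b)^+$. Its \emph{size} is its number of $a$'s, and its \emph{runs} are its maximal factors of $a$'s. A \emph{copy} is a letter $\#$ followed by blocks whose tiles spell a candidate. A \emph{batch} is a letter $\$$ followed by one or more copies. The four functions below are $0$ on words that are not sequences of batches.

Number the copies of the word $1,\dots,\kappa$; they need not be equal. Let $\bar Y$ range over the ways to choose an illegal set $Y_j$ of blocks in every copy $j$. For a block $i$, let $\mathrm{long}(i)$ and $\mathrm{short}(i)$ be the lengths of its longest and shortest runs, and $\mathrm{runs}(i)$ their number. With $i$ ranging over the blocks of copy $j$, put
\begin{align*}
x_1(j)&=\min_{i\notin Y_j}\mathrm{long}(i),& y_1(j)&=\min_{i\in Y_j}\mathrm{runs}(i),\\
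x_2(j)&=\max_{i\in Y_j}\mathrm{short}(i),& y_2(j)&=\max_{i\notin Y_j}\mathrm{runs}(i).
\end{align*}
With $\max\emptyset=0$ and $\min\emptyset=\infty$, define
\begin{align*}
f_1&=\min(\text{number of batches},\ \text{fewest copies in a batch},\ \text{least size of a block}),\\
g_1&=\max_{\bar Y}\Pi(x_1,x_1,y_1),\\
f_2&=\min_{\bar Y}\Pi(x_2,y_2),\\
g_2&=\max(\kappa,\ \text{largest size of a block}).
\end{align*}
Clearly $f_1\in\Min_1$ and $g_2\in\Max_1$. A grouping is encoded by giving, for each depth, the set of first leaves of the nodes of that depth. Groupings and transversals are then MSO-definable.

For $g_1$, Max chooses $\bar Y$, a run in each block and a grouping. Min then chooses $t$, a transversal, and in each of its copies a block on the appropriate side of $Y_j$. The payoff counts the $a$'s in the chosen runs of these blocks if $t\le2$, and the $b$'s in these blocks if $t=3$. So $g_1\in\Max_2$.

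For $f_2$, Min chooses $\bar Y$. Max chooses a grouping and, in each copy, one block in $Y_j$ and one outside. Min chooses $t$, a transversal and, if $t=1$, a run in each block concerned. So $f_2\in\Min_3$.

The next two propositions prove Theorem~\ref{thm:main}(3).

\begin{prop}
If there is no tiling, then $f_1\le4g_1+1$ and $f_2\le g_2$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:schedule}, every order on the blocks of a copy has an illegal initial segment.

For $f_2$, order the blocks by increasing $\mathrm{short}$, and let $Y_j$ be such a segment. For $i\notin Y_j$ we have $x_2(j)\,\mathrm{runs}(i)\le\mathrm{short}(i)\,\mathrm{runs}(i)\le g_2$. Lemma~\ref{lem:product}(1) gives $f_2^2\le\kappa g_2\le g_2^2$.

For $g_1$, order the blocks by increasing $\mathrm{long}$, and again let $Y_j$ be an illegal initial segment. Put $N=\lfloor f_1/2\rfloor$. We may assume $N\ge1$. Let $\theta_j=\min(N,x_1(j))\ge1$. For $i\in Y_j$ we have $x_1(j)\,\mathrm{runs}(i)\ge\mathrm{long}(i)\,\mathrm{runs}(i)\ge N$ and $\mathrm{runs}(i)\ge1$. So $y_1(j)\ge N/\theta_j$.

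Since $\kappa\ge f_1^2>\sum_{l\ge0}N^2/2^l$, there is $l$ such that at least $N^2/2^l$ copies have $2^l\le\theta_j<2^{l+1}$. On these copies $x_1\ge2^l$ and $y_1\ge N/2^{l+1}$. Lemma~\ref{lem:product}(2), with $m_1=m_2=\lfloor N/2^l\rfloor\ge N/2^{l+1}$ and $m_3=2^l$, gives $g_1\ge N/2$.
\end{proof}

\begin{prop}
If there is a tiling, then $f_1\ne O(g_1)$ and $f_2\ne O(g_2)$.
\end{prop}
\begin{proof}
Take a candidate with a schedule, and name its positions $1,\dots,n$ in the order of the schedule. Let $L\ge\max(n,2)$ be an integer, and put $\lambda_i=L^{3^i}$ and $N=\lambda_n$. Form a copy in which block $i$ has $N/\lambda_i$ runs, all of length $\lambda_i$. Every block has size $N$. An illegal set $Y$ is not an initial segment, so there are
\begin{equation}\label{eq:inversion}
i\notin Y\quad\text{and}\quad i'\in Y\quad\text{with}\quad\lambda_{i'}\ge\lambda_i^3.
\end{equation}

Take $N$ batches of $N$ such copies, so that $f_1=N$. For every $\bar Y$ and $j$, \eqref{eq:inversion} gives $x_1(j)^2y_1(j)\le\lambda_i^2N/\lambda_{i'}\le N/L^3$. By Lemma~\ref{lem:product}(1), $g_1\le N/L$.

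Now take one batch of $N$ copies, so that $g_2=N$. For every $\bar Y$, at least $N/n^2$ copies share a pair $(i,i')$ as in \eqref{eq:inversion}. On them $x_2\ge\lambda_{i'}$ and $y_2\ge N/\lambda_i$. Put $m_1=LN/\lambda_{i'}$ and $m_2=L\lambda_i$. Then $m_1m_2\le L^2N/\lambda_i^2\le N/n^2$, and Lemma~\ref{lem:product}(2) gives $f_2\ge LN$.

In both cases, let $L$ tend to infinity.
\end{proof}

\section{Max-plus automata over trees}\label{sec:trees}

A max-plus tree automaton has transitions $q\to a(q_1,\dots,q_m)$, where $m$ is the arity of $a$, with weights in $\N$. It maps a finite tree to the largest total weight of a run that has an initial state at the root.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take a probabilistic automaton with rational probabilities and initial state $q_0$, and let $\rho(w)$ be the probability that it rejects $w$. It is undecidable whether $\inf_w\rho(w)=0$; this is the value~$1$ problem \cite{GO10}. We may add a letter that leaves every state unchanged.

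Let $m\ge2$ be a common denominator of the probabilities. Choose maps $\delta_i$, for $i\in\mathbb Z/m\mathbb Z$, such that the probability of moving from $q$ to $q'$ on $a$ is the fraction of indices with $\delta_i(q,a)=q'$. Give each letter arity $m$, and add a leaf symbol. The tree automaton has the same states and initial state. For every shift $s\in\mathbb Z/m\mathbb Z$ it has the transitions
\[q\to a(\delta_{s+1}(q,a),\dots,\delta_{s+m}(q,a))\]
of weight $0$. A leaf has weight $1$ in a rejecting state and $0$ in an accepting one. Let $g$ be the function computed, and $f$ the number of leaves.

On any tree, choose the shifts independently and uniformly at random. A leaf whose branch spells $w$ receives a rejecting state with probability $\rho(w)$. The best run is at least as heavy as the average, so $g\ge f\cdot\inf\rho$. If the infimum is positive, then $f=O(g)$.

Now consider the complete tree whose branches all spell $w$. By induction on $|w|$, all runs from a given state have the same weight, because a shift only permutes states among identical subtrees. So on this tree $f=m^{|w|}$ and $g=\rho(w)f$. Padding $w$ with the added letter makes $f$ arbitrarily large without changing $\rho(w)$. If the infimum is $0$, then $f\ne O(g)$.
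\end{proof}

\section{Conclusion}

Up to a constant factor, a cost monadic formula can be tested against any lower bound given by a max-plus automaton and any upper bound given by a min-plus automaton. No further level of the logic can take either role. The algorithms are not elementary, and cannot be, since both problems contain the validity problem for MSO on words.

Theorem~\ref{thm:main} does not settle every pair of levels. It leaves those with $f$ in $\Min_1$, $\Max_2$, $\Min_2$ or $\Max_3$ and $g$ in $\Max_1$ or $\Min_2$. Moving the outer quantifiers into the alphabet, as in Proposition~\ref{prop:simplify}, reduces all of them to $f\in\Min_2$ and $g\in\Max_1$. We do not know whether this last problem is decidable.

\end{document}
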